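\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\zero}{\boldsymbol{0}}
\newcommand{\binf}{\boldsymbol{\infty}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Multi-breathers of the modified Korteweg-de Vries equation]{A short proof of the existence and uniqueness of multi-breathers of the modified Korteweg-de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a sum of solitons and breathers of the modified Korteweg-de Vries equation, with distinct velocities. Semenov proved that some smooth solution $p$ converges to $P$ exponentially fast in every $H^s$ as $t\to+\infty$, and that $p$ is unique if all the velocities are positive or if a fast enough rate of convergence is imposed. We give a short and self-contained proof of these results, based on one Darboux identity. It uses no modulation, coercivity or monotonicity.

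The proof also removes both restrictions from the uniqueness statement: whatever the signs of the velocities, $p$ is the only $H^2$ solution that approaches $P$ in $L^2$ along a sequence of times tending to $+\infty$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}

This article is about real solutions of the modified Korteweg-de Vries equation
\begin{equation}\label{mKdV}\tag{mKdV}
u_t+(u_{xx}+u^3)_x=0,\qquad (t,x)\in\R^2 .
\end{equation}
A \emph{solution} on a time interval $I$ is a function $u\in\mathcal C(I,H^2(\R))$ that satisfies \eqref{mKdV} in the sense of distributions. It then belongs to $\mathcal C^1(I,H^{-1}(\R))$.

The equation has two families of localized elementary solutions. The \emph{soliton} with shape parameter $c>0$, sign $\kappa\in\{-1,1\}$ and translation parameter $x_0\in\R$ is
\begin{equation}\label{soliton}
R(t,x)=\frac{\kappa\sqrt{2c}}{\cosh\big(\sqrt c\,(x-x_0-ct)\big)} .
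\end{equation}
Its velocity is $c$ and its center is $x_0+ct$. The \emph{breather} \cite{Wa} with shape parameters $\alpha,\beta>0$ and translation parameters $x_1,x_2\in\R$ is
\begin{equation}\label{breather}
B(t,x)=2\sqrt2\,\partial_x\arctan\Big(\frac\beta\alpha\,\frac{\sin(\alpha y_1)}{\cosh(\beta y_2)}\Big),
\end{equation}
where $y_1=x+(\alpha^2-3\beta^2)t+x_1$ and $y_2=x+(3\alpha^2-\beta^2)t+x_2$. Its velocity $v=\beta^2-3\alpha^2$ can have any sign, and its center is $-x_2+vt$. Breathers are orbitally stable \cite{AM1,AM2}. Together with solitons, they appear in the long time behavior of generic solutions with localized data \cite{CL}.

Explicit superpositions of these objects have been known for a long time \cite{Hi,Wa,WO}; see \cite{De} for a matrix formulation. A different question is whether a solution is determined by its asymptotic profile. Martel \cite{Ma} showed that this is so for sums of solitons of the subcritical and critical generalized Korteweg-de Vries equations. Semenov \cite{Se} treated sums of solitons and breathers of \eqref{mKdV}, by combining the energy methods of \cite{Ma,MM,CF} with the Lyapunov functional of \cite{AM1}. He obtained existence in general. He obtained uniqueness when all the velocities are positive, and also in the class of solutions that converge like $t^{-N}$ with $N$ large. C\^ote and Semenov \cite{CS} then refined this argument to allow one nonpositive velocity. The sign conditions come from the monotonicity formulas used in these works.

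\subsection{Main results}

Let $P_1,\dots,P_J$ be solitons or breathers, with centers $X_j(t)$ and with velocities
\begin{equation}\label{order}
v_1<v_2<\dots<v_J .
\end{equation}
We set $P=P_1+\dots+P_J$.

\begin{defn}
A solution $p$ of \eqref{mKdV} on a half-line $[T,+\infty)$ is a \emph{multi-breather} associated to $P$ if $\|p(t)-P(t)\|_{H^2}\to0$ as $t\to+\infty$.
\end{defn}

\begin{thm}\label{thm:exist}
Assume \eqref{order}. There is a multi-breather $p$ associated to $P$, defined for all times, such that $p\in\mathcal C^\infty(\R\times\R)\cap\mathcal C^\infty(\R,H^s(\R))$ for every $s\ge0$. There is $\theta>0$, depending only on the shape parameters, such that for every $s\ge0$ one can find $A_s\ge1$ and $T^*>0$ with
\begin{equation}\label{rate}
\forall t\ge T^*,\qquad \|p(t)-P(t)\|_{H^s}\le A_se^{-\theta t}.
\end{equation}
If $X_1(0)\le\dots\le X_J(0)$, then \eqref{rate} holds for all $t\ge0$, and $A_s$ depends only on $s$ and on the shape parameters.
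\end{thm}

\begin{thm}\label{thm:uniq}
Assume \eqref{order}. Let $u$ be a solution of \eqref{mKdV} on $[T,+\infty)$ such that
\[
\liminf_{t\to+\infty}\|u(t)-P(t)\|_{L^2}=0 .
\]
Then $u=p$ on $[T,+\infty)$. In particular, the multi-breather associated to $P$ is unique.
\end{thm}

Theorem \ref{thm:exist} contains \cite[Theorem 1.2 and Remark 1.3]{Se}. Theorem \ref{thm:uniq} contains the two uniqueness results \cite[Theorem 1.4 and Proposition 1.5]{Se}, as well as the result of \cite{CS}. We have not found it stated in the literature when two or more velocities are nonpositive.

The proofs use only linear algebra, linear differential equations and standard inequalities. No result from the references is needed, not even the existence theory for the Cauchy problem. On the other hand, they depend on the integrability of \eqref{mKdV}, so they do not offer the prospect of extension to other equations that the method of \cite{Se} does.

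\subsection{Outline of the proof}

\subsubsection{The existence result}
To a soliton we attach the number $\sqrt c$, and to a breather the two numbers $\beta\pm i\alpha$. Let $\Lambda$ be the set of all these numbers. We write the classical explicit solution as a function $\Phi$ of the exponentials $z_\lambda=\eta_\lambda e^{\lambda x-\lambda^3t}$, $\lambda\in\Lambda$. The function $\Phi$ is smooth on a product of Riemann spheres, which is compact. Near $X_j(t)$, the variables that belong to the other objects are exponentially close to $0$ or $\infty$, and setting them equal to these values gives exactly $P_j$. So all the estimates of Theorem \ref{thm:exist} follow from the fact that a smooth function on a compact manifold is Lipschitz.

\subsubsection{The uniqueness result}
Each $\lambda\in\Lambda$ gives a conserved quantity $W_\lambda$ which is Lipschitz on $L^2$, and which vanishes when $\lambda$ is an eigenvalue of the associated linear system. A solution $u$ that approaches $p$ in $L^2$ therefore has all these eigenvalues, and it has the same mass as $p$. The Darboux transformation that removes these eigenvalues removes exactly this amount of mass, so it sends $u(T)$ to $0$. Undoing the transformation shows that $u$ is one of the explicit solutions. Its parameters are then read from its asymptotics.

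\subsubsection{Origin of the ideas}
The algebraic tools are classical, and we reprove what we use. The linear system, its Jost solutions and their products come from \cite{ZS,Wa,AKNS}. For Darboux transformations see \cite{MS}; the version built on a Lyapunov equation is a case of Sakhnovich's construction \cite{Sa}. The phase shifts in \eqref{rho} are the usual ones \cite{ZS,FT}. B\"acklund transformations were used to reduce stability questions to the zero solution in \cite{MP,AM2}.

The closest works are those of Koch and Tataru \cite{KT} and of Killip and Vi\c san \cite{KV}. The first develops soliton removal maps and uses trace formulas to prove the stability of multisolitons of the cubic Schr\"odinger and complex modified Korteweg-de Vries equations. It also mentions, with a reference to \cite{FT}, the analogous $L^2$ uniqueness property for the Schr\"odinger equation. The second characterizes Korteweg-de Vries multisolitons by their eigenvalues and the value of one conserved quantity. Proposition \ref{prop:char} is a statement of this type, and it is the equality case of the trace formula for the mass. Our contribution is to derive the theorems above from it, with direct proofs that need neither trace formulas nor inverse scattering.

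\subsubsection{Organisation of the paper}
Theorem \ref{thm:exist} is proved in Section \ref{sec:exist} and Theorem \ref{thm:uniq} in Section \ref{sec:uniq}. The Appendix checks that our formula gives \eqref{soliton} and \eqref{breather} when $J=1$.

\section{Construction of a smooth multi-breather}\label{sec:exist}

We work with $q=u/\sqrt2$, for which \eqref{mKdV} becomes
\begin{equation}\label{eq:q}
q_t+(q_{xx}+2q^3)_x=0 .
\end{equation}
Primes denote derivatives in $x$, and a star denotes the conjugate transpose.

\subsection{Elementary results}

Let $\Lambda$ be a nonempty finite subset of $\{\re\lambda>0\}$, and let $D$ be the diagonal matrix with entries $\lambda\in\Lambda$. Let $\Sp=\C\cup\{\infty\}$ be the Riemann sphere. We write $\zero$ and $\binf$ for the points of $\Sp^\Lambda$ whose coordinates are all $0$ and all $\infty$ respectively.

Given $z\in\Sp^\Lambda$, choose column vectors $f,g\in\C^\Lambda$ with $(f_\lambda,g_\lambda)\ne(0,0)$ and $z_\lambda=f_\lambda/g_\lambda$ for all $\lambda$. The equation
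\begin{equation}\label{lyap}
DG+GD^*=ff^*+gg^*
\end{equation}
has exactly one solution, the Hermitian matrix with entries
\[
G_{\lambda\mu}=\frac{f_\lambda\bar f_\mu+g_\lambda\bar g_\mu}{\lambda+\bar\mu}.
\]
It is positive definite. Indeed,
\[
\eta^*G\eta=\int_0^\infty\Big|\sum_\lambda\bar\eta_\lambda e^{-\lambda y}(f_\lambda,g_\lambda)\Big|^2dy
\]
for $\eta\in\C^\Lambda$, and distinct exponentials are linearly independent. We set $\varphi=G^{-1}f$ and $\chi=G^{-1}g$. Multiplying \eqref{lyap} by $G^{-1}$ on both sides gives
\begin{equation}\label{lyap2}
D^*G^{-1}+G^{-1}D=\varphi\varphi^*+\chi\chi^* .
\end{equation}
The diagonal entries on the left are positive, so $(\varphi_\lambda,\chi_\lambda)\neq(0,0)$ for all $\lambda$. We can now define
\[
\Phi(z)=f^*G^{-1}g,\qquad \Omega(z)=f^*G^{-1}f,\qquad z^\sharp=\big(-\bar\chi_\lambda/\bar\varphi_\lambda\big)_{\lambda\in\Lambda}\in\Sp^\Lambda .
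\]
We write $\Phi_\Lambda$ when the set $\Lambda$ has to be specified.

\begin{lem}\label{lem:basic}
The maps $\Phi$, $\Omega$ and $z\mapsto z^\sharp$ are well defined and $\mathcal C^\infty$ on $\Sp^\Lambda$. With $M_\Lambda=2\sum_{\lambda\in\Lambda}\re\lambda$, they satisfy
\[
\Phi(\zero)=\Phi(\binf)=0,\quad \Omega(\zero)=0,\quad\Omega(\binf)=M_\Lambda,\quad \zero^\sharp=\binf,\quad\binf^\sharp=\zero,
\]
and $\Phi(z^\sharp)=-\Phi(z)$ for all $z$.
\end{lem}

\begin{proof}
Any other choice of $(f,g)$ is $(Ef,Eg)$ with $E$ diagonal and invertible. It changes $G$ into $EGE^*$ and multiplies $\varphi$ and $\chi$ by $(E^*)^{-1}$, so it leaves the three maps unchanged. Smoothness is clear in the charts $(f_\lambda,g_\lambda)=(z_\lambda,1)$ and $(f_\lambda,g_\lambda)=(1,1/z_\lambda)$.

At $\zero$ we have $f=\varphi=0$, and at $\binf$ we have $g=\chi=0$. This gives all the stated values except $\Omega(\binf)$, which is obtained by multiplying \eqref{lyap} by $G^{-1}$ and taking the trace.

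Finally, the complex conjugate of \eqref{lyap2} says that $\bar G^{-1}$ is the solution of \eqref{lyap} for the pair $(\bar\chi,-\bar\varphi)$, which represents $z^\sharp$. Hence $\Phi(z^\sharp)=-\bar\chi^*\bar G\bar\varphi=-\varphi^*G\chi=-\Phi(z)$.
\end{proof}

The next lemma shows that a variable equal to $0$ or $\infty$ can be deleted.

\begin{lem}\label{lem:delete}
Let $\mu\in\Lambda$, assume that $\Lambda'=\Lambda\setminus\{\mu\}$ is nonempty, and set $r_\lambda=\frac{\lambda-\mu}{\lambda+\bar\mu}$. Then
\[
\Phi_\Lambda(z)=
\begin{cases}
\Phi_{\Lambda'}\big((r_\lambda z_\lambda)_{\lambda\in\Lambda'}\big)&\text{if }z_\mu=\infty,\\
\Phi_{\Lambda'}\big((z_\lambda/r_\lambda)_{\lambda\in\Lambda'}\big)&\text{if }z_\mu=0 .
\end{cases}
\]
\end{lem}

\begin{proof}
Gaussian elimination of the index $\mu$ gives $f^*G^{-1}g=\hat f^*\hat G^{-1}\hat g+\bar f_\mu g_\mu/G_{\mu\mu}$, where, for $\lambda,\nu\in\Lambda'$,
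\[
(\hat f_\lambda,\hat g_\lambda)=(f_\lambda,g_\lambda)-\frac{G_{\lambda\mu}}{G_{\mu\mu}}(f_\mu,g_\mu),\qquad
\hat G_{\lambda\nu}=G_{\lambda\nu}-\frac{G_{\lambda\mu}G_{\mu\nu}}{G_{\mu\mu}} .
\]
If $z_\mu=\infty$, take $(f_\mu,g_\mu)=(1,0)$. Then $\bar f_\mu g_\mu=0$ and $(\hat f_\lambda,\hat g_\lambda)=(r_\lambda f_\lambda,g_\lambda)$. The identity
\[
\frac1{\lambda+\bar\nu}-\frac{\mu+\bar\mu}{(\lambda+\bar\mu)(\mu+\bar\nu)}=\frac{r_\lambda\bar r_\nu}{\lambda+\bar\nu}
\]
shows that $\hat G$ is the matrix associated to $(\hat f,\hat g)$, and the first formula follows. If $z_\mu=0$, the same computation applies with the roles of $f$ and $g$ exchanged.
\end{proof}

From now on, $\Lambda$ is invariant under complex conjugation. An element $\eta$ of $\C^\Lambda$ or $\Sp^\Lambda$ is \emph{symmetric} if $\eta_{\bar\lambda}=\overline{\eta_\lambda}$ for all $\lambda$. It is \emph{admissible} if, in addition, none of its coordinates is $0$ or $\infty$. The scalar product of two symmetric vectors is real. If $f$ and $g$ are symmetric, then $G_{\bar\lambda\bar\mu}=\overline{G_{\lambda\mu}}$, so that $G$ and $G^{-1}$ preserve symmetric vectors, as $D$ does. In this case $\varphi$ and $\chi$ are symmetric, and $\Phi$ is real.

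\subsection{The Darboux transformation}

For a real function $q\in L^2_{\rm loc}(\R)$, consider the linear system
\begin{equation}\label{ZS}
f_\lambda'=\lambda f_\lambda+qg_\lambda,\qquad g_\lambda'=-qf_\lambda ,
\end{equation}
whose solutions are understood to be locally absolutely continuous. An \emph{orbit} of $q$ is a map $z:\R\to\Sp^\Lambda$ of the form $z_\lambda=f_\lambda/g_\lambda$, where each $(f_\lambda,g_\lambda)$ is a nonzero solution of \eqref{ZS} and the vectors $f(x)$, $g(x)$ are symmetric. The orbits of $q=0$ are the maps $x\mapsto(\eta_\lambda e^{\lambda x})_\lambda$ with $\eta\in\Sp^\Lambda$ symmetric.

The following identity is used for both existence and uniqueness.

\begin{lem}\label{lem:darboux}
Let $z$ be an orbit of $q$, and let $\tilde q=q+\Phi(z)$. Then
\begin{equation}\label{dual}
\varphi'=-D^*\varphi+\tilde q\chi,\qquad \chi'=-\tilde q\varphi .
\end{equation}
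Moreover, $z^\sharp$ is an orbit of $\tilde q$, and
\begin{equation}\label{mass}
\tilde q^{\,2}-q^2=\big(\Omega(z)\big)' .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{ZS}, $(ff^*+gg^*)'=Dff^*+ff^*D^*$. Differentiating \eqref{lyap}, we find $G'=ff^*$. By \eqref{lyap2}, and since $\Phi$ and $\Omega$ are real, $G^{-1}Df=-D^*\varphi+\Omega\varphi+\Phi\chi$. Therefore
\[
\varphi'=G^{-1}(Df+qg)-\Omega\varphi=-D^*\varphi+\tilde q\chi,\qquad
\chi'=-q\varphi-\Phi\varphi=-\tilde q\varphi .
\]
It follows that the components of $(e^{xD}\bar\chi,-e^{xD}\bar\varphi)$ solve \eqref{ZS} with $\tilde q$ in place of $q$. This pair represents $z^\sharp$. Finally,
\[
(f^*\varphi)'=(Df+qg)^*\varphi+f^*(-D^*\varphi+\tilde q\chi)=(q+\tilde q)\Phi=\tilde q^{\,2}-q^2. \qedhere
\]
\end{proof}

\subsection{Explicit solutions}

The group $\R^2$ acts smoothly on $\Sp^\Lambda$ by
\[
(t,x)\cdot z=\big(e^{\lambda x-\lambda^3t}z_\lambda\big)_{\lambda\in\Lambda}.
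\]
We set $\cQ_\Lambda[z](t,x)=\Phi_\Lambda\big((t,x)\cdot z\big)$. In particular $\cQ_\Lambda[\zero]=\cQ_\Lambda[\binf]=0$. On $\Sp^\Lambda$, we denote by $\dist$ the sum of the chordal distances of the coordinates.

\begin{lem}\label{lem:lip}
For all integers $k,l\ge0$, there is $C$, depending only on $k$, $l$ and $\Lambda$, such that for all $z,\tilde z\in\Sp^\Lambda$ and $(t,x)\in\R^2$,
\[
\big|\partial_t^k\partial_x^l\big(\cQ_\Lambda[z]-\cQ_\Lambda[\tilde z]\big)(t,x)\big|\le C\dist\big((t,x)\cdot z,\,(t,x)\cdot\tilde z\big).
\]
\end{lem}

\begin{proof}
The function $\Phi_{k,l}(z)=\partial_t^k\partial_x^l\cQ_\Lambda[z](0,0)$ is smooth on the compact manifold $\Sp^\Lambda$, hence Lipschitz. By the group law, $\partial_t^k\partial_x^l\cQ_\Lambda[z](t,x)=\Phi_{k,l}\big((t,x)\cdot z\big)$.
\end{proof}

\begin{prop}\label{prop:solves}
If $\eta$ is admissible, then $q=\cQ_\Lambda[\eta]$ is a real solution of \eqref{eq:q}, and it belongs to $\mathcal C^\infty(\R\times\R)\cap\mathcal C^\infty(\R,H^s(\R))$ for every $s\ge0$.
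\end{prop}

\begin{proof}
By Lemma \ref{lem:lip} with $\tilde z=\zero$ and with $\tilde z=\binf$, all the derivatives of $q$ decay exponentially in $x$, locally uniformly in $t$. This gives the regularity.

To check the equation, take $f=e^{xD-tD^3}\eta$ and $g=(1,\dots,1)^T$, and consider the real functions $a_k=(D^kf)^*\varphi$ and $b_k=(D^kf)^*\chi$. Note that $b_0=q$. At each time, $(f,g)$ defines an orbit of $0$, so \eqref{dual} holds with $q$ in place of $\tilde q$. Hence
\begin{equation}\label{rec}
a_k'=qb_k,\qquad b_k'=b_{k+1}-qa_k,\qquad 2a_1=a_0^2+q^2 ,
\end{equation}
where the last relation is \eqref{lyap} multiplied by $\varphi^*$ on the left and by $\varphi$ on the right. Next, $\partial_tG_{\lambda\mu}=-(\lambda^2-\lambda\bar\mu+\bar\mu^2)f_\lambda\bar f_\mu$, so that
\[
q_t=f_t^*\chi-\varphi^*G_t\chi=-b_3+a_2b_0-a_1b_1+a_0b_2=-b_2'-a_1b_1+a_0b_2 .
\]
From \eqref{rec} we compute successively
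\begin{gather*}
b_1=q'+a_0q,\qquad b_2=q''+q^3+a_0q'+a_1q,\\
b_2'=q'''+5q^2q'+a_0(q''+q^3)+a_1q' .
\end{gather*}
Thus $q_t=-q'''-5q^2q'-(2a_1-a_0^2)q'=-q'''-6q^2q'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}\label{sec:proofexist}

We attach to each $P_j$ a set $\Lambda_j$ and numbers $\xi_\lambda$, $\lambda\in\Lambda_j$:
\begin{itemize}
\item for the soliton \eqref{soliton}, $\Lambda_j=\{\sqrt c\}$ and $\xi_{\sqrt c}=\kappa e^{-\sqrt c\,x_0}$;
\item for the breather \eqref{breather}, $\Lambda_j=\{\beta\pm i\alpha\}$ and $\xi_{\beta\pm i\alpha}=e^{\beta x_2\pm i\alpha x_1}$.
\end{itemize}
In both cases, for $\lambda\in\Lambda_j$,
\begin{equation}\label{modulus}
\re(\lambda^3)=v_j\re\lambda,\qquad \big|\xi_\lambda e^{\lambda x-\lambda^3t}\big|=e^{(x-X_j(t))\re\lambda},
\end{equation}
and a direct computation, given in the Appendix, shows that
\begin{equation}\label{single}
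P_j=\sqrt2\,\cQ_{\Lambda_j}\big[(\xi_\lambda)_{\lambda\in\Lambda_j}\big].
\end{equation}
By \eqref{order} and \eqref{modulus}, the sets $\Lambda_j$ are disjoint. From now on, $\Lambda$ is their union. The family $\xi=(\xi_\lambda)_{\lambda\in\Lambda}$ is admissible. Conversely, every admissible $\xi$ comes from some choice of signs and translation parameters; we denote the corresponding sum by $P_\xi$.

For $\lambda\in\Lambda_j$, let
\begin{equation}\label{rho}
\rho_\lambda=\prod_{i<j}\ \prod_{\mu\in\Lambda_i}\frac{\lambda-\mu}{\lambda+\bar\mu}\ \cdot\ \prod_{i>j}\ \prod_{\mu\in\Lambda_i}\frac{\lambda+\bar\mu}{\lambda-\mu}.
\end{equation}
The family $\rho$ is admissible and depends only on the shape parameters. We define
\[
p=p_\xi=\sqrt2\,\cQ_\Lambda[\eta],\qquad \eta_\lambda=\xi_\lambda/\rho_\lambda .
\]
By Proposition \ref{prop:solves}, $p$ is a solution of \eqref{mKdV} with the required regularity. If $J=1$, then $p=P$ and there is nothing more to prove. Otherwise, set
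\[
\beta_0=\min_{\lambda\in\Lambda}\re\lambda,\qquad \tau=\min_{j<J}(v_{j+1}-v_j),\qquad d(t)=\min_{j<J}\big(X_{j+1}(t)-X_j(t)\big).
\]
Below, constants depend only on $\Lambda$ and on the number of derivatives.

Let $\eta^{(j)}$ be obtained from $\eta$ by replacing the coordinates in $\Lambda_i$ by $\infty$ for $i<j$, and by $0$ for $i>j$. Repeated use of Lemma \ref{lem:delete}, together with \eqref{single}, gives
\[
\sqrt2\,\cQ_\Lambda[\eta^{(j)}]=P_j .
\]
Fix $t$ such that $d(t)\ge0$. The midpoints of consecutive centers cut $\R$ into intervals $I_1,\dots,I_J$, numbered from left to right. For $x\in I_j$, we have $x-X_i(t)\ge d(t)/2$ if $i<j$, and $x-X_i(t)\le-d(t)/2$ if $i>j$. By \eqref{modulus} and Lemma \ref{lem:lip}, applied to $\eta$ and $\eta^{(j)}$,
\[
\forall x\in I_j,\qquad |\partial_x^l(p-P_j)(t,x)|\le C\sum_{i\ne j}e^{-\beta_0|x-X_i(t)|}.
\]
The same lemma for the set $\Lambda_i$, with $\tilde z=\zero$ or $\binf$, gives
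\begin{equation}\label{decay}
\forall (t,x)\in\R^2,\qquad|\partial_x^lP_i(t,x)|\le Ce^{-\beta_0|x-X_i(t)|}.
\end{equation}
Hence $\|\partial_x^l(p-P)(t)\|_{L^2(I_j)}\le Ce^{-\beta_0d(t)/2}$. Summing over $j$ and $l$, we obtain
\[
\|p(t)-P(t)\|_{H^s}\le C_se^{-\beta_0d(t)/2}\qquad\text{whenever }d(t)\ge0 .
\]
Since $d(t)\ge d(0)+\tau t$ for $t\ge0$, this proves \eqref{rate} with $\theta=\beta_0\tau/2$. If $d(0)\ge0$, the estimate holds for all $t\ge0$ with $A_s=\max(1,C_s)$. \qed

\section{Uniqueness}\label{sec:uniq}

We first recall two standard facts. If $q$ and $\tilde q$ are solutions of \eqref{eq:q}, an integration by parts gives
\begin{equation}\label{energy}
\frac{d}{dt}\int(q-\tilde q)^2=-2\int\big(q^2+q\tilde q+\tilde q^{\,2}\big)_x\,(q-\tilde q)^2 .
\end{equation}
Taking $\tilde q=0$, we see that the mass $\int q^2$ is conserved. Since $H^2\subset W^{1,\infty}$, Gronwall's lemma shows that two solutions which agree at one time agree at all times.

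\subsection{A conserved quantity that is Lipschitz on $L^2$}

In this subsection, we fix $\lambda$ with $\sigma=\re\lambda>0$, and we drop the index $\lambda$ in \eqref{ZS}. All potentials $q$ are real.

\begin{lem}\label{lem:jost}
For $q\in L^2(\R)$, the system \eqref{ZS} has a unique solution $(f,g)$ that tends to $(0,1)$ at $+\infty$. It satisfies $|f|^2+|g|^2\le1$ and $\|f\|_{L^2}^2\le1/(2\sigma)$. At $-\infty$, it has a limit of the form $(0,W_\lambda(q))$.
\end{lem}

\begin{proof}
Consider the integral equations
\begin{equation}\label{volterra}
f(x)=-\int_x^\infty e^{\lambda(x-y)}q(y)g(y)\,dy,\qquad g(x)=1+\int_x^\infty qf .
\end{equation}
On a half-line $I=[a,+\infty)$, the first one gives $\|f\|_{L^2(I)}\le\sigma^{-1}\|q\|_{L^2(I)}\|g\|_{L^\infty(I)}$ by Young's inequality. If $a$ is so large that $\|q\|_{L^2(I)}^2<\sigma$, then \eqref{volterra} is a fixed point problem for a contraction acting on $g\in L^\infty(I)$. Its solution satisfies \eqref{ZS} and tends to $(0,1)$, because $f\in H^1(I)$. We extend it to $\R$ as a solution of \eqref{ZS}; then \eqref{volterra} holds on $\R$.

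Every solution of \eqref{ZS} satisfies $(|f|^2+|g|^2)'=2\sigma|f|^2\ge0$. Applied to the difference of two solutions, this gives uniqueness. Applied to our solution, it gives
\[
|f(x)|^2+|g(x)|^2+2\sigma\int_x^\infty|f|^2=1 ,
\]
and hence the bounds. Thus $f\in H^1(\R)$ and $g'\in L^1(\R)$, so the limit at $-\infty$ exists and has the stated form.
\end{proof}

We call $(f,g)$ the \emph{Jost solution} of $q$. Take the Jost solution of $q(-\,\cdot)$, evaluate it at $-x$ and exchange its components. This gives a pair $(m,n)$ with
\[
m'=qn,\qquad n'=-\lambda n-qm,\qquad (m,n)(-\infty)=(1,0).
\]
It satisfies $|m|^2+|n|^2\le1$ and $\|n\|^2_{L^2}\le1/(2\sigma)$, and at $+\infty$, $n$ tends to $0$ and $m$ has a limit. Note that $e^{\lambda x}(m,n)$ solves \eqref{ZS}.

If $(\tilde f,\tilde g)$ is the Jost solution of another potential $\tilde q\in L^2$, then
\[
(m\tilde g-n\tilde f)'=(q-\tilde q)(m\tilde f+n\tilde g).
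\]
The choice $\tilde q=q$ shows that $mg-nf$ is constant, equal to $W_\lambda(q)=m(+\infty)$. For general $\tilde q$, integration over $\R$ then gives
\begin{equation}\label{diffW}
W_\lambda(\tilde q)-W_\lambda(q)=\int(\tilde q-q)(m\tilde f+n\tilde g),
\end{equation}
and therefore
\begin{equation}\label{lipW}
|W_\lambda(\tilde q)-W_\lambda(q)|\le\sqrt{2/\sigma}\,\|\tilde q-q\|_{L^2}.
\end{equation}

\begin{lem}\label{lem:eigen}
We have $W_\lambda(q)=0$ if and only if \eqref{ZS} has a nonzero solution whose ratio (first component over second) tends to $\infty$ at $-\infty$ and to $0$ at $+\infty$. In this case, the Jost solution is such a solution.
\end{lem}

\begin{proof}
If $W_\lambda(q)=0$, then $(f,g)$ and $e^{\lambda x}(m,n)$ are proportional, and their common ratio has these limits. If $W_\lambda(q)\ne0$, every solution is of the form $c_1(f,g)+c_2e^{\lambda x}(m,n)$. When $c_2\ne0$, its ratio tends to $\infty$ at $+\infty$. When $c_2=0$ and $c_1\ne0$, its ratio tends to $0$ at $-\infty$.
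\end{proof}

\begin{lem}\label{lem:cons}
If $q$ is a solution of \eqref{eq:q}, then $W_\lambda(q(t))$ does not depend on $t$.
\end{lem}

\begin{proof}
\emph{Step 1. The differential of $W_\lambda$.} For $q\in L^2$, set
\[
w_1=mf+ng,\qquad w_2=mf-ng,\qquad w_3=mg+nf .
\]
Then $w_1,w_2\in L^2$, the function $w_3$ tends to $W_\lambda(q)$ at both ends of $\R$, and
\begin{equation}\label{squared}
w_1'=\lambda w_2,\qquad w_2'=\lambda w_1+2qw_3,\qquad w_3'=-2qw_2 .
\end{equation}
In particular $w_1\in H^1$. The Jost solution of the truncated potential $q\mathbf 1_{[x,+\infty)}$ equals $(f,g)$ to the right of $x$, and its second component is constant to the left of $x$. Hence $g(x)=W_\lambda(q\mathbf 1_{[x,+\infty)})$. So \eqref{lipW}, followed by \eqref{volterra} and Young's inequality, gives
\[
\|\tilde g-g\|_{L^\infty}+\|\tilde f-f\|_{L^2}\le C\|\tilde q-q\|_{L^2},
\]
where $C$ depends only on $\sigma$ and $\|q\|_{L^2}$. By \eqref{diffW},
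\begin{equation}\label{taylor}
W_\lambda(q+h)-W_\lambda(q)=\int hw_1+O\big(\|h\|_{L^2}^2\big).
\end{equation}

\emph{Step 2. The time derivative.} Let $q$ be a solution, and apply \eqref{taylor} to $q(t)$ and $h=q(t+\varepsilon)-q(t)$. As $\varepsilon\to0$, we have $h/\varepsilon\to q_t(t)$ in $H^{-1}$, and $\|h\|_{L^2}^2\le\|h\|_{H^{-1}}\|h\|_{H^1}=o(\varepsilon)$. Therefore
\[
\frac d{dt}W_\lambda(q(t))=\langle q_t,w_1\rangle=\lambda\int(q''+2q^3)w_2 .
\]
By \eqref{squared},
\[
(q''+2q^3)w_2=\Big(q'w_2-\lambda qw_1-\big(q^2+\tfrac12\lambda^2\big)w_3\Big)' .
\]
Since $q(t)\in H^2$, the expression in parentheses has the same limit $-\frac12\lambda^2W_\lambda(q)$ at $+\infty$ and at $-\infty$. So the integral vanishes.
\end{proof}

\subsection{Eigenvalues and mass characterize the explicit solutions}

\begin{prop}\label{prop:char}
For a real function $q\in L^2(\R)$, the following are equivalent:
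\begin{enumerate}
\item[(a)] $q(x)=\Phi\big((\eta_\lambda e^{\lambda x})_{\lambda\in\Lambda}\big)$ for some admissible $\eta$;
\item[(b)] $W_\lambda(q)=0$ for all $\lambda\in\Lambda$, and $\int q^2=M_\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
We use Lemmas \ref{lem:basic} and \ref{lem:darboux} in both directions.

Assume (a). Then $z=(\eta_\lambda e^{\lambda x})_\lambda$ is an orbit of $0$ that goes from $\zero$ at $-\infty$ to $\binf$ at $+\infty$. By \eqref{mass}, $\int q^2=\Omega(\binf)-\Omega(\zero)=M_\Lambda$. Moreover, $z^\sharp$ is an orbit of $q$ that goes from $\binf$ to $\zero$. By Lemma \ref{lem:eigen}, $W_\lambda(q)=0$ for all $\lambda\in\Lambda$.

Assume (b). By uniqueness, the Jost solutions for $\lambda$ and $\bar\lambda$ are complex conjugate. So the Jost solutions define an orbit $z$ of $q$, which goes from $\binf$ to $\zero$ by Lemma \ref{lem:eigen}. By \eqref{mass}, the function $\tilde q=q+\Phi(z)$ satisfies
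\[
\int\tilde q^{\,2}=\int q^2+\Omega(\zero)-\Omega(\binf)=0 .
\]
Thus $z^\sharp$ is an orbit of $0$, that is, $z^\sharp=(\eta_\lambda e^{\lambda x})_\lambda$ with $\eta$ symmetric. As $z^\sharp$ goes from $\zero$ to $\binf$, no $\eta_\lambda$ is $0$ or $\infty$. Finally, $q=-\Phi(z)=\Phi(z^\sharp)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:uniq}}

We write $P=P_\xi$ and $p=p_\xi$ as in Section \ref{sec:proofexist}, and we set $q=u/\sqrt2$. Let $t_n\to+\infty$ be such that $\|u(t_n)-P_\xi(t_n)\|_{L^2}\to0$.

\emph{Step 1. The solution $u$ is explicit.} By Theorem \ref{thm:exist}, $\|q(t_n)-p(t_n)/\sqrt2\|_{L^2}\to0$. Each function $p(t_n)/\sqrt2$ satisfies condition (a) of Proposition \ref{prop:char}, and hence (b). Using \eqref{lipW}, we get
\[
W_\lambda(q(t_n))\to0\quad\text{for all }\lambda\in\Lambda,\qquad \int q(t_n)^2\to M_\Lambda .
\]
These quantities are conserved, by Lemma \ref{lem:cons} and \eqref{energy}. So $q(T)$ satisfies (b), and hence (a) for some admissible $\eta$. This means that $u(T)=p_\zeta(T)$ for the admissible family $\zeta_\lambda=\rho_\lambda\eta_\lambda e^{\lambda^3T}$. By \eqref{energy}, $u=p_\zeta$ on $[T,+\infty)$.

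\emph{Step 2. Identification of the parameters.} Theorem \ref{thm:exist}, applied to $P_\zeta$, now gives
\[
\|P_\zeta(t_n)-P_\xi(t_n)\|_{L^2}\to0 .
\]
Fix $j$. For $\lambda\in\Lambda_j$, the number $\lambda v_j-\lambda^3$ is purely imaginary by \eqref{modulus}. Along a subsequence, $e^{(\lambda v_j-\lambda^3)t_n}$ therefore converges to some $\omega_\lambda$ of modulus $1$. At the point $x=v_jt_n+y$, with $y$ fixed, the objects of index $i\ne j$ tend to $0$ by \eqref{decay}. By \eqref{single}, Fatou's lemma and continuity,
\[
\forall y\in\R,\qquad
\Phi_{\Lambda_j}\big((\omega_\lambda\zeta_\lambda e^{\lambda y})_\lambda\big)=\Phi_{\Lambda_j}\big((\omega_\lambda\xi_\lambda e^{\lambda y})_\lambda\big).
\]
We let $y\to-\infty$ and compare the leading terms, which are given by \eqref{one} and \eqref{tail} below. For a soliton, we get $\zeta_\lambda=\xi_\lambda$ at once. For a breather and $\lambda=\beta+i\alpha$, we get $\im\big(\lambda\omega_\lambda(\zeta_\lambda-\xi_\lambda)e^{i\alpha y}\big)\to0$, and again $\zeta_\lambda=\xi_\lambda$ because $\alpha>0$. Hence $\zeta=\xi$ and $u=p$. \qed

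\section{Appendix: the formula for one soliton or one breather}

We prove \eqref{single}. For $\Lambda=\{\lambda\}$ with $\lambda=\sqrt c$, and $z\in\R$, we have $G=(1+z^2)/(2\lambda)$, so that
\begin{equation}\label{one}
\Phi(z)=\frac{2\lambda z}{1+z^2}=2\lambda z+O(|z|^3).
\end{equation}
With $z=\xi_\lambda e^{\lambda x-\lambda^3t}=\kappa e^{\sqrt c(x-x_0-ct)}$, this is $R/\sqrt2$.

Let now $\Lambda=\{\lambda,\bar\lambda\}$ with $\lambda=\beta+i\alpha$. Take $f=(z,\bar z)^T$ and $g=(1,1)^T$, where $z=a+ib$ with $a,b\in\R$. Then
\[
G_{11}=G_{22}=\frac{1+|z|^2}{2\beta},\qquad G_{12}=\overline{G_{21}}=\frac{1+z^2}{2\lambda}.
\]
Using $|1+z^2|^2=(1+|z|^2)^2-4b^2$, we find
\begin{gather*}
\det G=\frac{\alpha^2(1+|z|^2)^2+4\beta^2b^2}{4\beta^2|\lambda|^2},\\
\Phi\det G=2\re\big(\bar z(G_{11}-G_{12})\big)=\frac{\alpha^2a(1+|z|^2)+\alpha\beta b(1-|z|^2)}{\beta|\lambda|^2}.
\end{gather*}
In particular, as $z\to0$,
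\begin{equation}\label{tail}
\Phi(z,\bar z)=\frac{4\beta}{\alpha}\im(\lambda z)+O(|z|^3).
\end{equation}
Since $\lambda^3=-\beta(3\alpha^2-\beta^2)-i\alpha(\alpha^2-3\beta^2)$, we have $\xi_\lambda e^{\lambda x-\lambda^3t}=e^{\beta y_2+i\alpha y_1}$. For this value of $z$, we have $1+|z|^2=2|z|\cosh(\beta y_2)$ and $1-|z|^2=-2|z|\sinh(\beta y_2)$. Therefore
\[
\Phi(z,\bar z)=2\alpha\beta\,\frac{\alpha\cos(\alpha y_1)\cosh(\beta y_2)-\beta\sin(\alpha y_1)\sinh(\beta y_2)}{\alpha^2\cosh^2(\beta y_2)+\beta^2\sin^2(\alpha y_1)}
=2\,\partial_x\arctan\Big(\frac{\beta\sin(\alpha y_1)}{\alpha\cosh(\beta y_2)}\Big),
\]
which is $B/\sqrt2$.

\end{document}
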